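\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3cm,outer=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Ritt's theorems for non-archimedean entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic entire functions, factorization under composition, Ritt's theorems, commuting functions, wild ramification}

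\begin{abstract}
We find all solutions of the equation $a\circ f=b\circ g$ in entire functions over a complete, algebraically closed, non-archimedean field of characteristic $0$. No condition is imposed on the growth of the functions or on the residue characteristic.

We deduce that a factorization of an entire function into primes, when it exists, is unique up to Ritt's exchanges of adjacent factors.

We also solve the permutability problem over such fields: two commuting transcendental entire functions are, up to a rotation of finite order, iterates of one function. In particular, they have a common iterate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the ways in which an entire function over a non-archimedean field can be written as a composition. We extend to all such functions the three theorems that govern the composition of complex polynomials.

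Let us recall them. Ritt's first theorem \cite{Ritt22} says that two factorizations of a polynomial into indecomposable ones have the same length, and that one passes from one to the other by changing two adjacent factors at a time. His second theorem lists the identities $a\circ f=b\circ g$ in which $\deg a=\deg g$ and $\deg b=\deg f$ are coprime. Up to affine changes of variables, they are the commutation of two Chebyshev polynomials and
\begin{equation}\label{eq: ritt}
\big(z^s\,w(z)^m\big)\circ z^m=z^m\circ\big(z^s\,w(z^m)\big),\qquad \gcd(s,m)=1.
\end{equation}
The third theorem, due to Julia \cite{Julia} and Ritt \cite{Ritt23}, says that commuting polynomials of degree at least $2$ have a common iterate unless they come from powers or Chebyshev polynomials.

The corresponding questions for transcendental entire functions are classical; see \cite{Baker,Gross,ER,NY}. Over $\C$ the exponential function produces new phenomena. For instance, $e^z\circ(z+e^z)=(ze^z)\circ e^z$, and the functions $z+e^z$ and $z+e^z+2\pi i$ commute without having a common iterate.

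Let now $k$ be an algebraically closed field of characteristic $0$, complete for a nontrivial non-archimedean absolute value, such as $\C_p$. Decompositions of $p$-adic meromorphic functions were studied by B\'ezivin and Boutabaa \cite{BB}, and the equation $a\circ f=b\circ g$ with polynomial $a$ and $b$ by Escassut and Yang \cite{EY}. The closest work to ours is that of Saoudi, Boutabaa and Zerzaihi \cite{SBZ}, who give sufficient conditions for primeness and consider the problem of permutability of entire functions. To our knowledge, neither the uniqueness of factorizations nor the permutability problem has been settled for arbitrary entire functions over $k$.

The proofs for polynomials rest on the fact that the inertia group at infinity is cyclic and transitive. An entire function over $k$ restricts to a finite morphism on every closed disc, so it is natural to use the boundary of a large disc in place of infinity. If the residue characteristic is $p>0$, however, the morphism can be wildly ramified there, and the polynomial theory does fail on discs. For example, on a disc containing its kernel, multiplication by $p$ in a formal group of height $2$ has $p+1$ inequivalent right factors of degree $p$, whereas a polynomial has at most one of each degree. Our argument uses no information on inertia at the boundary. We count the critical points inside the disc and compare their number with the size of cuts in a graph.

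In Section \ref{sec: factors} we collect the analytic facts that we need. We construct greatest common right factors by gluing factorizations over discs, and we show that two polynomials which are right factors of one entire function are right factors of one polynomial.

In Section \ref{sec: graphs} we attach to an identity $a\circ u=b\circ v$ a bipartite graph, whose edges are the points $z\in k$, each joining $u(z)$ to $v(z)$. Its vertices are weighted by the multiplicities of $a$ and $b$. The weight can change only across a critical point of $u$ or $v$. Over a disc, each component of this graph is a quotient of a finite edge-transitive graph, and so it satisfies an isoperimetric inequality (Lemma \ref{lem: cut}).

The main result is Theorem \ref{thm: second}, proved in Section \ref{sec: ritt}. It states that if nonconstant entire functions over $k$ satisfy
$$
a\circ f=b\circ g,
$$
then, after removing a common left factor of $a,b$ and a common right factor of $f,g$, what remains is either one of Ritt's polynomial identities or the identity \eqref{eq: ritt} with $w$ entire. For the proof, suppose that the vertices of the graph have unboundedly many second neighbors. The isoperimetric inequality then forces the multiplicity of $b$ to be constant along the components, with finitely many exceptions. This leads to a differential equation that has no transcendental entire solution, and to a contradiction. The remaining case gives \eqref{eq: ritt}. Ritt's first theorem for entire functions follows (Theorem \ref{thm: first}).

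Section \ref{sec: commuting} treats permutability. We prove in Theorem \ref{thm: commuting} that two transcendental entire functions $f$ and $g$ over $k$ commute if and only if
$$
f=\sigma^{\circ i}\circ h^{\circ m},\qquad g=\sigma^{\circ j}\circ h^{\circ n},
$$
where $h$ is entire and $\sigma$ is an affine map of finite order commuting with $h$. Both this theorem and Theorem \ref{thm: second} are false over fields of characteristic $p$ (Example \ref{exa: char p}).

\section{Right factors of entire functions}\label{sec: factors}

The field $k$ is as in the introduction. Its residue characteristic is arbitrary.

\subsection{Entire functions as morphisms of discs}

\subsubsection{}\label{sec: facts}
By a \emph{disc} we mean a closed disc in $k$ with radius in $|k^*|$, and $D_r$ is the disc of radius $r$ centered at $0$. The ring of analytic functions on a disc $D$ is denoted by $\cO(D)$. An \emph{entire function} is a series $f=\sum f_nz^n$ converging on all of $k$. It is \emph{affine} if it is a polynomial of degree $1$, \emph{nonlinear} if it is neither constant nor affine, and \emph{transcendental} if it is not a polynomial. We put
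$$
|f|_r:=\max_n|f_n|\,r^n,\qquad T_f(t):=\log|f|_{e^t}.
$$
Note that $|f'|_r\leq |f|_r/r$. For nonconstant $f$, we write $e_f(z)$ for the order of vanishing of $f-f(z)$ at $z$.

We will freely use the following consequences of Weierstrass preparation (see \cite{BGR,Esc}).
\begin{enumerate}
\item The ring $\cO(D)$ is a principal ideal domain whose maximal ideals are the points of $D$. If $f\in\cO(D)$ is nonconstant, then $f(D)$ is a disc and $\cO(D)$ is free of finite rank over $\cO(f(D))$. The rank, denoted by $\deg(f,D)$, is the number of solutions in $D$ of $f=c$, counted with multiplicity, for any $c\in f(D)$. It is nondecreasing in $D$, and
$$
\deg(g\circ f,D)=\deg(g,f(D))\cdot\deg(f,D).
$$
\item For an entire function $f\neq0$, the function $T_f$ is convex and piecewise affine. Its right derivative at $t$ is the number of zeros of $f$ of absolute value at most $e^t$.
\item If $f$ is nonconstant, then $f(D_r)=D_{|f|_r}$ for large $r$. Hence $f$ is surjective, and $T_{g\circ f}(t)=T_g(T_f(t))$ for large $t$. The function $f$ is transcendental if and only if $\deg(f,D_r)\to\infty$, if and only if $T_f(t)/t\to\infty$. In this case it takes every value at infinitely many points.
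\item An effective divisor on $k$ whose support is finite in every disc is the divisor of an entire function, unique up to a constant factor.
\end{enumerate}

\subsubsection{}
A value $c\in k$ is \emph{perfectly branched} for a transcendental entire function $f$ if $e_f(z)\geq2$ for all but finitely many $z\in f^{-1}(c)$. The next two lemmas belong to non-archimedean value distribution theory; compare the results on branched values in \cite{Esc} and the theorems of Malmquist type in \cite{HY}. We include their proofs.

\begin{lemma}\label{lem: branched}
A transcendental entire function has at most one perfectly branched value.
\end{lemma}
\begin{proof}
Suppose that $f$ has two, which we may take to be $1$ and $-1$. Let $P\neq 0$ be a polynomial vanishing at the simple zeros of $f^2-1$. The function $P\cdot(f')^2/(f^2-1)$ is entire, and its norm is at most $|P|_r/r^2$ for large $r$. So it is a polynomial. It vanishes at every zero of $f^2-1$ of order at least $3$. Hence all but finitely many zeros of $f^2-1$ are double, and $f^2-1=R\,g^2$ with $R$ a polynomial and $g$ entire.

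For large $\rho$, the polynomial $R(z^2)$ has an analytic square root $S$ on $\{|z|>\rho\}$. The two functions $f(z^2)\pm S(z)\,g(z^2)$ have product $1$, so they have no zeros there and their norms are monomials in $r$. Their sum $2f(z^2)$ then has polynomial growth, a contradiction.
\end{proof}

\begin{lemma}\label{lem: malmquist}
Let $f$ be a nonconstant entire function such that
$$
(f')^N=Q\cdot(\Psi\circ f),
$$
where $N\geq1$, $Q$ is a rational function and $\Psi$ is a quotient of entire functions. Then $f$ is a polynomial.
\end{lemma}
\begin{proof}
Suppose that $f$ is transcendental, and let $c\in k$. At every $z\in f^{-1}(c)$ which is not a zero or pole of $Q$, comparing orders gives
$$
\ord_c\Psi=N\,\big(1-1/e_f(z)\big).
$$
Such points exist, so $0\leq\ord_c\Psi<N$. If $\ord_c\Psi>0$, then $c$ is perfectly branched. By Lemma \ref{lem: branched}, $\Psi$ is an entire function vanishing at no more than one point, hence a polynomial of degree $j<N$. Therefore
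\begin{equation}\label{eq: malmquist}
N\,T_{f'}(t)=j\,T_f(t)+O(t).
\end{equation}

Let $n(t)$ be the right derivative of $T_f$. For large $t$, the term of degree $n(t)$ of $f$ shows that
$$
T_{f'}(t)\geq T_f(t)-t+\log|n(t)|.
$$
Since $k$ has characteristic $0$, there is $\kappa\geq0$ such that $|n|\geq n^{-\kappa}$ for all integers $n\geq1$. Moreover, $n(t)\leq T_f(t)^2$ for arbitrarily large $t$, because otherwise the bounded function $-1/T_f$ would eventually have right derivative greater than $1$. For such $t$ we get
$$
T_{f'}(t)\geq T_f(t)-t-2\kappa\log T_f(t).
$$
As $T_f(t)/t\to\infty$, this contradicts \eqref{eq: malmquist}.
\end{proof}

\subsection{Common factors and common multiples}

\subsubsection{}
\begin{defn}
Let $f$ and $g$ be entire, with $f$ nonconstant. We say that $f$ is a \emph{right factor} of $g$, and write $f\preceq g$, if $g=\varphi\circ f$ for some entire $\varphi$. If $g$ is nonconstant as well, we call it a \emph{left multiple} of $f$. We call $f$ and $g$ \emph{equivalent} if $\varphi$ is affine, and \emph{coprime} if all their common right factors are affine.
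\end{defn}

By the multiplicativity of degrees, $\preceq$ is a partial order on equivalence classes, and all factors of a nonconstant polynomial are polynomials. Since nonconstant entire functions are surjective, a common right factor may be cancelled from an identity.

Let $L(r)$ be the fraction field of $\cO(D_r)$. For nonconstant $f\in\cO(D_r)$, let $L_f(r)\subset L(r)$ be the fraction field of $\cO(f(D_r))\circ f$. Thus $[L(r):L_f(r)]=\deg(f,D_r)$. As $\cO(f(D_r))$ is integrally closed,
$$
L_f(r)\cap\cO(D_r)=\cO(f(D_r))\circ f.
$$
Hence, for entire functions, $f\preceq g$ if and only if $g\in L_f(r)$ for arbitrarily large $r$.

Greatest common right factors of complex entire functions were constructed by Eremenko and Rubel \cite{ER}. We need the following more precise statement over $k$.

\begin{lemma}\label{lem: gcd}
Let $f_1,\dots,f_n$ be entire functions with $f_1$ nonconstant. There is a nonconstant entire function $h$ such that
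$$
L_h(r)=L_{f_1}(r)(f_2,\dots,f_n)\qquad\text{for all }r\in|k^*|.
$$
The right factors of $h$ are exactly the common right factors of $f_1,\dots,f_n$.
\end{lemma}
\begin{proof}
Denote the field on the right by $L'(r)$, and put $B:=\cO(D_r)$, $B':=B\cap L'(r)$ and $d:=[L(r):L'(r)]$. The ring $B'$ is the integral closure of $\cO(f_1(D_r))\circ f_1$ in $L'(r)$, so it is a Dedekind domain. It is closed in $B$, because submodules of finite modules over an affinoid algebra are closed \cite[3.7.3]{BGR}.

Let $h_r\in B'$ be the norm of the coordinate $z$ from $B$ to $B'$. All residue fields equal $k$, so $h_r$ generates the maximal ideal $zB\cap B'$. Hence $h_r(0)=0$ and $\dim_kB/h_rB=d$, that is, $\deg(h_r,D_r)=d$. Since $B'$ is closed, it contains $\cO(h_r(D_r))\circ h_r$. Comparing degrees, we obtain $L_{h_r}(r)=L'(r)$.

Let $R>r$. Each $f_i$ is an analytic function of $h_R$, so $L'(r)\subset L_{h_R}(r)$. Restriction maps $L'(R)$ into $L'(r)$, so $h_R\in B'$, which gives the opposite inclusion. Thus, on $D_r$, the functions $h_R$ and $h_r$ differ by an isomorphism of discs fixing $0$. In particular they have the same divisor there.

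Let $h$ be an entire function whose divisor on each $D_r$ is that of $h_r$. Then $h_R/h$ is a unit on $D_R$, and we scale $h_R$ so that this unit has value $1$ at $0$. It follows that $|h_R/h-1|_r\leq r/R$. So $h_R\to h$ in $B$ as $R\to\infty$, and $h\in B'$. Since $h$ has $d$ zeros in $D_r$, we conclude as before that $L_h(r)=L'(r)$.

In particular, $h\preceq f_i$ for all $i$. If $\varphi\preceq f_i$ for all $i$, then $h\in L'(r)\subset L_\varphi(r)$ for all $r$, so $\varphi\preceq h$.
\end{proof}

We write $h=f_1\wedge\dots\wedge f_n$. It is defined up to equivalence as soon as one of the $f_i$ is nonconstant. The last assertion of the lemma gives, for nonconstant $u$,
$$
(f_1\circ u)\wedge\dots\wedge(f_n\circ u)=(f_1\wedge\dots\wedge f_n)\circ u.
$$
Also, $u$ and $v$ are coprime if and only if $L(r)=L_u(r)(v)$ for all $r$.

\subsubsection{}\label{sec: symmetric}
Let $U$ be a nonconstant polynomial and $f$ an entire function. The coefficients of
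$$
\prod_{U(z)=x}\big(Y-f(z)\big),
$$
where roots are counted with multiplicity, are entire functions of $x$. Indeed, over a large disc this is the characteristic polynomial of multiplication by $f$. They are polynomials if $f$ is a polynomial.

We will use Engstrom's theorem \cite{Eng}: if two polynomials of degrees $m$ and $n$ over a field of characteristic $0$ have a common polynomial left multiple, then they have one of degree $\lcm(m,n)$, and they have a common right factor of degree $\gcd(m,n)$.

\begin{lemma}\label{lem: polynomials}
Let $U$ and $V$ be polynomials of degrees $m,n\geq1$ having a common entire left multiple. Then they have a common right factor of degree $\gcd(m,n)$. They also have a common polynomial left multiple $W$ of degree $\lcm(m,n)$, and $W$ is a right factor of every common entire left multiple.
\end{lemma}
\begin{proof}
Let $F$ be a common entire left multiple. On $\Omega:=\{|z|>\rho\}$, with $\rho$ large, we can write $U=c\,\psi^m$, where $\psi=z+O(1)$ is an automorphism of $\Omega$ preserving $|z|$. Put $\gamma_U:=\psi^{-1}\circ(\zeta\psi)$, with $\zeta$ a primitive $m$-th root of unity. The fibers of $U$ in $\Omega$ are the orbits of $\gamma_U$. By Section \ref{sec: symmetric}, an entire function invariant under $\gamma_U$ is an entire function of $U$, since it equals its average over the fibers. Define $\gamma_V$ in the same way.

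The group $\Sigma$ generated by $\gamma_U$ and $\gamma_V$ preserves both $F$ and $|z|$, so its orbits are finite. The stabilizer of a point where $F'\neq0$ is trivial, because $F$ is injective near such a point. Hence $\Sigma$ is finite. In characteristic $0$, an automorphism of finite order tangent to the identity at $\infty$ is the identity. So $\Sigma$ embeds in $k^*$, and it is cyclic of order $\lcm(m,n)$.

The product $\prod_{i=0}^{m-1}V\circ\gamma_U^{\circ i}$ is a nonconstant polynomial in $U$. It is invariant under $\gamma_V$, since $\Sigma$ is commutative, so it is also a polynomial in $V$. Engstrom's theorem now gives the common right factor and the polynomial $W$. After increasing $\rho$, the fibers of $W$ in $\Omega$ are the orbits of $\Sigma$, because $\Sigma$ preserves $W$ and has order $\deg W$. So $F$ is constant on these fibers, and $W\preceq F$. Neither $\Sigma$ nor $W$ depends on $F$.
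\end{proof}

\section{The graph of a double factorization}\label{sec: graphs}

\subsection{Edge-transitive graphs}

For a set $S$ of vertices of a graph, $\partial S$ denotes the set of edges with exactly one end in $S$. The next lemma is a bipartite form of the isoperimetric inequalities of Babai--Szegedy \cite{BS} and Coulhon--Saloff-Coste \cite{CSC}, and the averaging argument in its proof is theirs.

\begin{lemma}\label{lem: isoperimetry}
Let $\Gamma$ be a finite connected bipartite graph with parts $X$ and $Y$. Suppose that a finite group $G$ acts on $\Gamma$, preserving the parts and transitively on the edges. Let $d$ be the valency of a vertex of $Y$, and let $\beta$ be the number of vertices of $Y$ at distance at most $2$ from a given one. Then, for every set of vertices $S$,
$$
\#\partial S\geq\frac d{32}\,\min\big\{\#(Y\cap S),\ \#(Y\setminus S),\ \beta\big\}.
$$
\end{lemma}
\begin{proof}
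Passing to the complement if necessary, we may assume that $s:=\#(Y\cap S)$ satisfies $1\leq s\leq\#Y/2$. Fix $y\in Y$, and let $B_\rho$ be the set of vertices of $Y$ at distance at most $2\rho$ from $y$. Let $\rho\geq1$ be the least integer with $\#B_\rho\geq2s$.

Choose $g\in G$ and $y'\in B_\rho$ independently and uniformly. The probability that $gy\in S$ and $gy'\notin S$ is at least $s/(2\,\#Y)$. For each $y'$ fix a shortest path from $y$ to $y'$. When the event occurs, the translate of this path by $g$ meets $\partial S$. The path has at most $2\rho$ edges, and the translate of each is uniformly distributed among the $d\cdot\#Y$ edges of $\Gamma$. Hence
$$
\frac{s}{2\,\#Y}\leq\frac{2\rho\cdot\#\partial S}{d\cdot\#Y},\qquad\text{that is,}\qquad\#\partial S\geq\frac{ds}{4\rho}.
$$
This suffices if $\rho=1$.

If $\rho\geq2$, then $B_\rho\neq B_{\rho-1}$, so there is a shortest path of length $2\rho$ starting at $y$. Take its vertices at distance $6i$ from $y$, for $0\leq3i\leq\rho-2$. There are $\lfloor(\rho+1)/3\rfloor\geq\rho/4$ of them. The sets of vertices of $Y$ at distance at most $2$ from them are pairwise disjoint and contained in $B_{\rho-1}$. Thus $\rho\beta/4<2s$, and $ds/(4\rho)>d\beta/32$.
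\end{proof}

\subsection{Weighted graphs}\label{sec: weighted}

\subsubsection{}
Throughout this subsection we fix nonconstant entire functions with
$$
F=a\circ u=b\circ v,\qquad u\text{ and }v\text{ coprime}.
$$

\begin{defn}
The \emph{graph of the double factorization} is the bipartite graph $\cG$, possibly with multiple edges, defined as follows. Its vertices form two copies of $k$, whose elements we call $x$-vertices and $y$-vertices. Its edges are the points $z\in k$, and $z$ joins the $x$-vertex $u(z)$ to the $y$-vertex $v(z)$. The \emph{weights} of vertices and edges are
$$
\omega(x):=e_a(x),\qquad\omega(y):=e_b(y),\qquad\omega(z):=e_F(z).
$$
For a set $S$ of vertices, $\mu(S)\in[0,\infty]$ is the sum of the weights of the $y$-vertices in $S$.
\end{defn}

If $z$ joins $x$ to $y$, then
\begin{equation}\label{eq: weights}
\omega(z)=e_u(z)\,\omega(x)=e_v(z)\,\omega(y).
\end{equation}
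Let $\cG_r$ be the subgraph formed by the edges $z\in D_r$ and their ends. It is the disjoint union, over $c\in F(D_r)$, of the finite subgraphs $\cG_{r,c}$ on which $a$, $b$ and $F$ take the value $c$.

\subsubsection{}
Let $M$ be a Galois closure of $L(r)/L_F(r)$, with group $G$. We define a finite bipartite graph $\Gamma_r$. Its edges are the $L_F(r)$-embeddings of $L(r)$ into $M$. Its $x$-vertices and $y$-vertices are the $L_F(r)$-embeddings of $L_u(r)$ and of $L_v(r)$, and the ends of an edge are its restrictions. The valencies are $\deg(u,D_r)$ and $\deg(v,D_r)$, respectively. The group $G$ acts transitively on the edges. Since $L(r)=L_u(r)(v)$, there are no multiple edges.

We denote by $\beta(r)$ the number of $y$-vertices of $\Gamma_r$ at distance at most $2$ from a given one. Clearly
\begin{equation}\label{eq: beta}
\beta(r)\geq\deg(u,D_r).
\end{equation}

\begin{lemma}\label{lem: quotient}
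For every $c\in F(D_r)$ there is $\sigma\in G$ such that $\cG_{r,c}\simeq\Gamma_r/\langle\sigma\rangle$, the weight of each vertex or edge being the length of the corresponding orbit. Consequently, if $z$ joins $x$ to $y$ in $\cG$, then
\begin{equation}\label{eq: abhyankar}
e_u(z)=\frac{\omega(y)}{\gcd(\omega(x),\omega(y))}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathfrak P$ be a prime above $c$ of the integral closure of $\cO(F(D_r))$ in $M$. The residue field at $c$ is $k$, which is algebraically closed of characteristic $0$. So the decomposition group of $\mathfrak P$ equals its inertia group and is cyclic; let $\sigma$ be a generator. For each intermediate field, $\iota\mapsto\iota^{-1}(\mathfrak P)$ identifies the $\sigma$-orbits of its embeddings with its primes above $c$, and the length of an orbit is the ramification index. These identifications commute with restriction, which proves the first assertion.

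An edge of $\Gamma_r$ is determined by its ends, so $\omega(z)=\lcm(\omega(x),\omega(y))$. Together with \eqref{eq: weights}, this gives \eqref{eq: abhyankar}, which is Abhyankar's lemma.
\end{proof}

\begin{lemma}\label{lem: cut}
Let $C$ be a connected component of $\cG_r$. Then $\mu(C)\geq\beta(r)$. For every set $S$ of vertices of $C$, with boundary $\partial S$ taken in $C$,
$$
\sum_{z\in\partial S}\omega(z)\geq\frac{\deg(v,D_r)}{32}\,\min\big\{\mu(S),\ \mu(C\setminus S),\ \beta(r)\big\}.
$$
\end{lemma}
\begin{proof}
The preimage of $C$ in $\Gamma_r$ consists of $q\geq1$ components, permuted cyclically by $\sigma$. Each has $\mu(C)/q$ $y$-vertices, so $\mu(C)\geq\beta(r)$. Of these, $\mu(S)/q$ lie above $S$, and each component has $\frac1q\sum_{z\in\partial S}\omega(z)$ edges above $\partial S$. The stabilizer in $G$ of a component is transitive on its edges. We apply Lemma \ref{lem: isoperimetry} to one component and multiply by $q$.
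\end{proof}

\section{Factorization of entire functions}\label{sec: ritt}

\subsection{Ritt's second theorem}

\begin{thm}\label{thm: second}
Let $a,b,f,g$ be nonconstant entire functions over $k$ with $a\circ f=b\circ g$. Then there are nonconstant entire functions $H,h,a_1,b_1,f_1,g_1$ such that
$$
a=H\circ a_1,\quad b=H\circ b_1,\quad f=f_1\circ h,\quad g=g_1\circ h,\quad a_1\circ f_1=b_1\circ g_1,
$$
and, possibly after exchanging $(a,f)$ and $(b,g)$, one of the following holds.
\begin{enumerate}
\item The functions $a_1,b_1,f_1,g_1$ are polynomials, and the integers $\deg f_1=\deg b_1$ and $\deg g_1=\deg a_1$ are coprime.
\item There are affine maps $\lambda_1,\lambda_2$, coprime integers $m\geq1$ and $s\geq0$, and a transcendental entire function $w$ such that
\begin{align*}
a_1&=\big(z^s\,w(z)^m\big)\circ\lambda_1^{-1},& f_1&=\lambda_1\circ z^m,\\
b_1&=z^m\circ\lambda_2^{-1},& g_1&=\lambda_2\circ\big(z^s\,w(z^m)\big).
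\end{align*}
\end{enumerate}
Moreover, $h=f\wedge g$, and $a_1\circ f=b_1\circ g$ is a right factor of every common left multiple of $f$ and $g$.
\end{thm}

The identities in (1) are those classified by Ritt. Case (2) with $m=1$ is the one in which $g$ is a transcendental function of $f$.

\subsubsection{}\label{sec: setting}
We first study the essential case. Let $F=a\circ u=b\circ v$, where $u$ and $v$ are nonlinear, coprime, and not both polynomials. We use the notation of Section \ref{sec: weighted}. The number of zeros of $u'v'$ in $D_r$ is
$$
\nu(r):=\sum_{z\in D_r}\big(e_u(z)+e_v(z)-2\big).
$$
The function $T_{u'v'}-T_u-T_v$ is at most $-2t$. For large $t=\log r$, its right derivative is $\nu(r)-\deg(u,D_r)-\deg(v,D_r)$. So this derivative is negative on intervals arbitrarily far out. After exchanging $u$ and $v$ if necessary, there is a sequence $\cR\subset|k^*|$, increasing to $\infty$, such that
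\begin{equation}\label{eq: good}
\deg(u,D_r)\leq\deg(v,D_r)\quad\text{and}\quad\nu(r)\leq2\deg(v,D_r)\qquad(r\in\cR).
\end{equation}
In particular, $v$ is transcendental. Passing to a subsequence, we assume that $\beta(r)$ either is bounded or tends to $\infty$ along $\cR$. All limits in $r$ in this subsection are taken along $\cR$.

\begin{lemma}\label{lem: generic weight}
Suppose that $\beta(r)\to\infty$. One can assign to each connected component $\cC$ of $\cG$ an integer $\omega_\cC\geq1$ so that, with finitely many exceptions in the whole of $\cG$, every $y$-vertex has the weight assigned to its component.
\end{lemma}
\begin{proof}
Fix a vertex in each component $\cC$. For large $r$, let $\cC_r$ be the component of $\cG_r$ containing it. The graphs $\cC_r$ increase and exhaust $\cC$. By Lemma \ref{lem: cut} we have $\mu(\cC)=\infty$, so $\cC$ has infinitely many $y$-vertices. Put
$$
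\nu_\cC(r):=\sum_{z\in\cC_r}\big(e_u(z)+e_v(z)-2\big),\qquad\kappa_\cC:=\liminf_r\frac{\nu_\cC(r)}{\deg(v,D_r)}.
$$
Distinct components have no common edge, so \eqref{eq: good} gives $\sum_\cC\kappa_\cC\leq2$.

For $t>0$, let $S_t$ be the set of vertices of $\cC$ with $1/\omega>t$. An edge $z$ joining $x$ to $y$ belongs to $\partial S_t$ for $t$ in an interval of length $|1/\omega(x)-1/\omega(y)|$. By \eqref{eq: weights},
$$
\int_0^\infty\Big(\sum_{z\in\cC_r\cap\partial S_t}\omega(z)\Big)\,dt=\sum_{z\in\cC_r}|e_u(z)-e_v(z)|\leq\nu_\cC(r).
$$
(In this proof, $|\cdot|$ is the real absolute value.) We apply Lemma \ref{lem: cut} to $S_t\cap\cC_r$ and let $r\to\infty$. Fatou's lemma yields
$$
\int_0^\infty\min\big\{\mu(S_t),\,\mu(\cC\setminus S_t)\big\}\,dt\leq32\,\kappa_\cC.
$$
Let $t_0\in[0,1]$ be the infimum of the $t$ with $\mu(S_t)<\infty$. Since $\mu(\cC)=\infty$, the integrand is $\mu(S_t)$ for $t>t_0$ and $\mu(\cC\setminus S_t)$ for $t<t_0$. So a $y$-vertex contributes $\omega(y)\,|1/\omega(y)-t_0|$ to the integral, and
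\begin{equation}\label{eq: first sum}
\sum_{y\in\cC}|1-t_0\,\omega(y)|\leq32\,\kappa_\cC.
\end{equation}
This sum has infinitely many terms, hence $t_0>0$. The weights are integers, so the nonzero terms are bounded away from $0$, and only finitely many occur. Thus $\omega_\cC:=1/t_0$ is an integer, equal to the weight of all but finitely many $y$-vertices of $\cC$. Call the other $y$-vertices \emph{exceptional}.

It remains to bound their total number. Let $S$ be the set of all vertices of $\cC$ of weight different from $\omega_\cC$. An edge $z\in\partial S$ has one end of weight $\omega_\cC$, and $e_u(z)\neq e_v(z)$. Hence
$$
\omega(z)\leq\omega_\cC\max\{e_u(z),e_v(z)\}\leq2\,\omega_\cC\big(e_u(z)+e_v(z)-2\big).
$$
Since $\mu(S)$ is finite and $\mu(\cC\setminus S)$ is not, Lemma \ref{lem: cut} gives in the limit
\begin{equation}\label{eq: second sum}
\sum_{y\in S}\frac{\omega(y)}{\omega_\cC}\leq64\,\kappa_\cC.
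\end{equation}
Each exceptional vertex of $\cC$ contributes at least $1$ to the sum of the left-hand sides of \eqref{eq: first sum} and \eqref{eq: second sum}. So there are at most $96\,\kappa_\cC$ of them in $\cC$, and at most $192$ in $\cG$.
\end{proof}

\begin{lemma}\label{lem: bounded}
The sequence $\beta(r)$, $r\in\cR$, is bounded.
\end{lemma}
\begin{proof}
Suppose that $\beta(r)\to\infty$. For any vertex or edge of $\cG$, write $\omega_\cC$ for the integer assigned to its component by Lemma \ref{lem: generic weight}. For a suitable $N\geq1$, that lemma provides a rational function $Q$ with
$$
\ord_yQ=N\,\Big(\frac{\omega(y)}{\omega_\cC}-1\Big)\qquad\text{for all }y\in k.
$$
The function $E:=(b')^N/Q$ has order $N\omega(y)(1-1/\omega_\cC)\geq0$ at $y$, so it is entire. By \eqref{eq: weights},
$$
\ord_z(E\circ v)=e_u(z)\cdot\theta(u(z)),\qquad\text{where }\theta(x):=N\,\omega(x)\Big(1-\frac1{\omega_\cC}\Big).
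$$
The rational number $\theta(x)$ is an integer whenever $x$ has a simple preimage under $u$. This holds for all but finitely many $x$: it is clear if $u$ is a polynomial, and follows from Lemma \ref{lem: branched} otherwise. Replacing $N$ by a multiple, we may assume that $\theta$ takes integer values. Its support is finite in each disc $u(D_r)$, so it is the divisor of an entire function $\Theta$. The functions $E\circ v$ and $\Theta\circ u$ have the same divisor. Hence $u\preceq E\circ v$.

Let $\varphi:=b\wedge E$. Then $\varphi\circ v=F\wedge(E\circ v)$, so $u\preceq\varphi\circ v$. Writing $b=b_0\circ\varphi$ and $E=E_0\circ\varphi$, we get
$$
(\varphi')^N=Q\cdot\Big(\frac{E_0}{(b_0')^N}\circ\varphi\Big).
$$
By Lemma \ref{lem: malmquist}, $\varphi$ is a polynomial.

Now $L_F(r)\subset L_{\varphi\circ v}(r)\subset L_u(r)\cap L_v(r)$. So all the vertices in a component of $\Gamma_r$ have the same restriction to $L_{\varphi\circ v}(r)$. It follows that
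$$
\beta(r)\leq[L_v(r):L_{\varphi\circ v}(r)]\leq\deg\varphi,
$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem: normal form}
In the setting of Section \ref{sec: setting}, after an affine change of the variable $z$, the functions $u$ and $v$ are equivalent to $z^m$ and $z^sw(z^m)$, where $m\geq2$, $\gcd(s,m)=1$ and $w$ is a transcendental entire function.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: bounded} and \eqref{eq: beta}, $u$ is a polynomial, of degree $m\geq2$ say.

\emph{Step 1. An identity with two polynomials of degree $m$.} Let $c_1,\dots,c_m$ be the entire functions defined by
$$
\prod_{u(z)=x}\big(Y-v(z)\big)=Y^m+c_1(x)\,Y^{m-1}+\dots+c_m(x).
$$
They are not all constant. Put
$$
\varphi:=c_1\wedge\dots\wedge c_m,\qquad h:=(\varphi\circ u)\wedge v=v\wedge(c_1\circ u)\wedge\dots\wedge(c_m\circ u),
$$
and write $v=V\circ h$ and $\varphi\circ u=U\circ h$.

Let $r\in\cR$ be large, and let $\xi$ and $\eta$ be the vertices of $\Gamma_r$ given by the inclusions of $L_u(r)$ and $L_v(r)$ in $M$. Up to sign, the $c_i\circ u$ are the elementary symmetric functions of the $\iota(v)$, where $\iota$ runs over the neighbors of $\xi$. An element of $G$ fixing $\eta$ maps this set of neighbors to a set of $y$-vertices at distance at most $2$ from $\eta$. So the tuple $(c_i\circ u)_i$ has at most $2^{\beta(r)}$ conjugates over $L_v(r)$. By Lemma \ref{lem: gcd}, $[L_h(r):L_v(r)]\leq2^{\beta(r)}$. Hence $V$ is a polynomial and $h$ is transcendental.

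By the same lemma, $L_h(r)=L_{\varphi\circ u}(r)(v)$. The degree of $v$ over $L_{\varphi\circ u}(r)$ is at most $m$, by the definition of $\varphi$. It is at least $m$, which is the degree of $v$ over the larger field $L_u(r)$. So $U$ is a polynomial of degree $m$, and $\varphi$ is transcendental.

\emph{Step 2. The polynomials $U$ and $u$ are powers.} The functions $u$ and $h$ are coprime, so Section \ref{sec: weighted} applies to the identity $\varphi\circ u=U\circ h$. For large $r$, the corresponding finite graph has $m$ $y$-vertices, and its $x$-vertices have valency $m$. It is therefore a complete bipartite graph. By Lemma \ref{lem: quotient}, whenever $\varphi(x)=U(y)$ there is a point $z$ with $u(z)=x$ and $h(z)=y$, and every such point satisfies
\begin{equation}\label{eq: complete}
e_u(z)=\frac{e_U(y)}{\gcd(e_\varphi(x),e_U(y))}.
\end{equation}
In particular, $e_U(y)$ divides $e_\varphi(x)$ unless $x$ is one of the finitely many critical values of $u$. So each critical value of $U$ is perfectly branched for $\varphi$. By Lemma \ref{lem: branched}, $U$ has only one critical value. Its $m-1$ critical points then lie in one fiber, which must be a single point. After translating $h$, we may assume that $U$ is equivalent to $z^m$.

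Formula \eqref{eq: complete} now shows that $e_u$ is constant on each fiber of $u$. So each critical value of $u$ accounts for at least $m/2$ of its $m-1$ critical points, and there is only one such value. After an affine change of $z$, the polynomial $u$ is equivalent to $z^m$.

\emph{Step 3. The form of $v$.} Let $\zeta$ be a primitive $m$-th root of unity. Since $h^m$ is a function of $z^m$, we have $h(\zeta z)=\varepsilon\,h(z)$ with $\varepsilon^m=1$. The function $F=b\circ V\circ h$ is invariant under $z\mapsto\zeta z$, hence
$$
b(V(\varepsilon y))=b(V(y)).
$$
So the polynomials $V(y)$ and $V(\varepsilon y)$, which have the same degree, have a common entire left multiple. By Lemma \ref{lem: polynomials}, $V(\varepsilon y)=\lambda(V(y))$ with $\lambda$ affine. Then $\lambda^{\circ m}$ is the identity, so $\lambda$ has a fixed point. Subtracting it from $v$, we obtain $v(\zeta z)=\zeta^sv(z)$ for some $0\leq s<m$. That is, $v=z^sw(z^m)$ with $w$ entire and transcendental. Finally, $z^{\gcd(s,m)}$ is a common right factor of $u$ and $v$, so $\gcd(s,m)=1$.
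\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: second}]
Let $h:=f\wedge g$, and write $f=f_1\circ h$ and $g=g_1\circ h$. Then $f_1$ and $g_1$ are coprime, and $a\circ f_1=b\circ g_1$. It suffices to find an identity $W=a_1\circ f_1=b_1\circ g_1$ of the stated form such that $W$ is a right factor of every common left multiple of $f_1$ and $g_1$. Indeed, we then have $a\circ f_1=H\circ W$ for some $H$, and the assertions follow by cancellation.

If $f_1$ and $g_1$ are polynomials, Lemma \ref{lem: polynomials} shows that their degrees are coprime and provides $W$. This is case (1).

Otherwise, after exchanging the two sides and composing $h$ with an affine map, $f_1$ and $g_1$ have the form given in (2). This follows from Lemma \ref{lem: normal form} if both are nonlinear, and holds with $m=1$, $s=0$ if one is affine. Define $a_1$ and $b_1$ as in (2), so that $a_1\circ f_1=b_1\circ g_1$ by \eqref{eq: ritt}. A common left multiple $B\circ g_1$ of $f_1$ and $g_1$ is invariant under $z\mapsto\zeta z$ for every $m$-th root of unity $\zeta$. Hence $B\circ\lambda_2$ is invariant under $y\mapsto\zeta^sy$. As $\gcd(s,m)=1$, it is an entire function of $y^m$, and so $b_1\circ g_1\preceq B\circ g_1$.
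\end{proof}

We denote the function $a_1\circ f=b_1\circ g$ of the theorem by $f\vee g$. Thus the right factors of a nonconstant entire function, up to equivalence, form a lattice. The next corollary replaces the fact that a right factor of a polynomial is determined by its degree.

\begin{cor}
Two right factors $f$ and $g$ of the same nonconstant entire function are equivalent if and only if $T_f(t)/T_g(t)\to1$ as $t\to\infty$.
\end{cor}
\begin{proof}
Suppose that the ratio tends to $1$. In the notation of the theorem, so does $T_{f_1}/T_{g_1}$. This excludes case (2). In case (1) it gives $\deg f_1=\deg g_1$, so both degrees are $1$. The converse is clear.
\end{proof}

\subsection{Ritt's first theorem}

\begin{defn}
A nonlinear entire function is \emph{prime} if it is not a composition of two nonlinear entire functions. A \emph{prime factorization} of length $n$ is an expression $F=p_n\circ\dots\circ p_1$ with all $p_i$ prime. An \emph{exchange} replaces two adjacent factors by two primes with the same composition.
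\end{defn}

\begin{thm}\label{thm: first}
Suppose that an entire function $F$ over $k$ has a prime factorization of length $n$.
\begin{enumerate}
\item Every factorization of $F$ into nonlinear entire functions has length at most $n$.
\item Every prime factorization of $F$ has length $n$, and any two are related by finitely many exchanges.
\item An exchange either inserts an affine map and its inverse between two factors or is given, up to affine maps, by one of Ritt's polynomial identities or by \eqref{eq: ritt} with $m$ prime and $w$ transcendental.
\end{enumerate}
In particular, the number of transcendental factors and the multiset of degrees of the polynomial factors depend only on $F$. If all factors are transcendental, the factorization is unique up to inserting affine maps.
\end{thm}

\begin{lemma}\label{lem: covering}
Let $u$ and $v$ have a common left multiple. Suppose that $u$ is prime and $u\not\preceq v$. Then $u\vee v=u^*\circ v$ with $u^*$ prime.
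\end{lemma}
\begin{proof}
The functions $u$ and $v$ are coprime, and $u^*$ is nonlinear. Let $v\preceq\varphi\preceq u\vee v$, with $\varphi$ not equivalent to $u\vee v$. Then $u\not\preceq\varphi$, so $u$ and $\varphi$ are coprime, and $u\vee\varphi=u\vee v$. We must show that $\varphi$ is equivalent to $v$.

Suppose that $u$ is a polynomial. By Theorem \ref{thm: second}, $u\vee v$ is a polynomial of degree $\deg u$ in $v$, and also a polynomial of degree $\deg u$ in $\varphi$. Hence $\varphi$ is an affine function of $v$.

Suppose that $u$ is transcendental. By Theorem \ref{thm: second}, $v$ and $\varphi$ are polynomials, and $u\vee v$ is a polynomial in $u$ whose degree equals both $\deg v$ and $\deg\varphi$. Again $\varphi$ is an affine function of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: first}]
Parts (1) and (2) follow from Lemma \ref{lem: covering} by the Jordan--H\"older argument for semimodular lattices, which we recall. Let $F=p_n\circ\dots\circ p_1$. We argue by induction on $n$, the case $n=1$ being clear.

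A factorization into $l$ nonlinear functions gives a strictly increasing chain $z=\varphi_0\prec\varphi_1\prec\dots\prec\varphi_l=F$. Suppose that $\varphi_i\vee p_1=\varphi_{i+1}\vee p_1$. Then $\varphi_i\prec\varphi_{i+1}\preceq\varphi_i\vee p_1$. So $p_1\not\preceq\varphi_i$, and Lemma \ref{lem: covering} gives $p_1\preceq\varphi_{i+1}$. This happens for at most one $i$. The functions $\varphi_i\vee p_1$ therefore give a factorization of $p_n\circ\dots\circ p_2$ into at least $l-1$ nonlinear functions, and $l\leq n$.

Let $F=q_l\circ\dots\circ q_1$ be another prime factorization. If $q_1$ is equivalent to $p_1$, we make them equal by an exchange, cancel, and use induction. Otherwise, $p_1\vee q_1=q^*\circ p_1=p^*\circ q_1$ with $p^*$ and $q^*$ prime, and $F=H\circ(p_1\vee q_1)$. If $H$ is affine, we absorb it in $p^*$ and $q^*$. If not, it has a prime factorization, by (1). By induction, the resulting factorization of $H\circ q^*$ has length $n-1$ and is related to $p_n\circ\dots\circ p_2$. So that of $H\circ p^*$ has length $n-1$ too, and by induction it is related to $q_l\circ\dots\circ q_2$. The exchange of $(q^*,p_1)$ for $(p^*,q_1)$ completes the proof of (2).

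For (3), let $p_2\circ p_1=q_2\circ q_1$ with $p_1$ and $q_1$ inequivalent primes, and $p_2$ and $q_2$ prime. In Theorem \ref{thm: second} the function $h$ is affine and $a_1,b_1$ are nonlinear, so $H$ is affine. The identity is thus one of those listed there, and in case (2) the integer $m$ is prime because $z^m$ is.
\end{proof}

\begin{rmk}
A prime factorization need not exist. Let $P=\lambda z+z^2$ with $|\lambda|>1$, and let $\Phi$ be its Poincar\'e function, that is, the entire function with $\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi(\lambda z)=P(\Phi(z))$. Then $\Phi(z)=P^{\circ n}(\Phi(\lambda^{-n}z))$ for all $n$. By part (1) of the theorem, $\Phi$ has no prime factorization.
\end{rmk}

\section{Commuting entire functions}\label{sec: commuting}

\subsection{Preliminary results}

\begin{lemma}\label{lem: growth}
Let $f$ be a transcendental entire function.
\begin{enumerate}
\item No real function $\ell(t)=\kappa t+c$ with $\kappa>1$ satisfies $T_f\circ\ell=\ell\circ T_f$ for all large $t$.
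\item A nonconstant polynomial commuting with $f$ is an affine map of finite order.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\ell$ were such a function, then $T_f(\ell^{\circ n}(t))=\ell^{\circ n}(T_f(t))$ for a fixed large $t$ and all $n$. So $T_f(t)/t$ would be bounded along a sequence tending to $\infty$, which is impossible.

Let $\sigma$ be a nonconstant polynomial commuting with $f$. Part (1), applied to $T_\sigma$, shows that $\sigma$ is affine. If $\sigma=z+c$ with $c\neq0$, then $f-z$ is constant on the infinite bounded set $\Z c$, which is impossible. So we may assume that $\sigma=\lambda z$. Then $f_n(\lambda^n-\lambda)=0$ for all $n$, and $\lambda$ is a root of unity.
\end{proof}

\begin{lemma}\label{lem: divides}
If two transcendental entire functions commute, then one of them is a right factor of the other.
\end{lemma}
\begin{proof}
We apply Theorem \ref{thm: second} to $g\circ f=f\circ g$. In case (1), suppose that $\deg f_1<\deg g_1$. For large $t$ we have $T_g=\ell\circ T_f$, with $\ell$ affine of slope $\deg g_1/\deg f_1>1$. Since $T_f$ and $T_g$ commute, so do $T_f$ and $\ell$, contrary to Lemma \ref{lem: growth}. By symmetry the two degrees are equal. Being coprime, they equal $1$, and $f$ is equivalent to $g$.

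In case (2) we must show that $m=1$. Suppose that $m\geq2$. The degree of $z^sw(z^m)$ on a disc centered at $0$ is congruent to $s$ modulo $m$. So, for large $r$,
$$
\frac{\deg(f,D_r)}{\deg(g,D_r)}=\frac m{d(r)},
$$
where $d(r)$ is an integer prime to $m$ which tends to $\infty$. Fix $j\geq2$ and put $D^{(i)}:=f^{\circ i}\circ g^{\circ(j-1-i)}(D_r)$. Replacing $g$ by $f$ one factor at a time, we obtain, for large $r$,
$$
\frac{\deg(f^{\circ j},D_r)}{\deg(g^{\circ j},D_r)}=\prod_{i=0}^{j-1}\frac{\deg(f,D^{(i)})}{\deg(g,D^{(i)})}=\frac{m^j}{d_j(r)},
$$
where again $d_j(r)$ is prime to $m$ and tends to $\infty$.

Now apply Theorem \ref{thm: second} to the commuting pair $f^{\circ j},g^{\circ j}$. Since the last ratio tends to $0$, we are in case (2), with $f^{\circ j}=\lambda\circ z^{m_j}\circ h_j$ for some affine $\lambda$ and entire $h_j$. The same formula shows that $m^j$ divides $m_j$. Thus there is $c_j\in k$ such that $m^j$ divides the order of every zero of $f^{\circ j}-c_j$.

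By Lemma \ref{lem: branched}, all points $y\in f^{-1}(c_j)$ but at most one have a simple preimage under $f^{\circ(j-1)}$. For these points $m^j$ divides $e_f(y)$. So $c_j$ is perfectly branched for $f$, and by Lemma \ref{lem: branched} it is a value $c$ independent of $j$. Fix two distinct points of $f^{-1}(c)$. For every $j$, one of their two multiplicities is divisible by $m^j$. This is absurd.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm: commuting}
Let $f$ and $g$ be nonlinear entire functions over $k$, not both polynomials. Then $f\circ g=g\circ f$ if and only if there are a transcendental entire function $h$, an affine map $\sigma$ of finite order commuting with $h$, and integers $i,j\geq0$ and $m,n\geq1$ such that
$$
f=\sigma^{\circ i}\circ h^{\circ m},\qquad g=\sigma^{\circ j}\circ h^{\circ n}.
$$
In this case $f^{\circ nN}=g^{\circ mN}$, where $N$ is the order of $\sigma$.
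\end{thm}
\begin{proof}
Only the existence of $h$ and $\sigma$ needs proof. By Lemma \ref{lem: growth}, both $f$ and $g$ are transcendental. We run Euclid's algorithm. By Lemma \ref{lem: divides}, a commuting pair of transcendental functions has the form $\{\varphi\circ\psi,\psi\}$. Cancelling $\psi$ on the right shows that $\varphi$ commutes with $\psi$. If $\varphi$ is transcendental, we replace the pair by $\{\varphi,\psi\}$ and continue. Otherwise $\varphi$ is affine of finite order, and we take $\sigma:=\varphi$ and $h:=\psi$. At each stage $f$ and $g$ are words in the two current functions, so it remains to show that the algorithm stops. Suppose that it does not.

\emph{Step 1. A disc expanded at every stage.} Say that a function \emph{expands} a disc $D$ if the image of $D$ strictly contains $D$. The ratio of the radius of the image to the radius of the disc does not decrease when the disc is enlarged. Hence a function expanding $D$ expands every larger disc, and the images of $D$ under its iterates exhaust $k$.

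Suppose that $\varphi\circ\psi$ and $\psi$ expand $D$, and put $D':=\psi(D)$. Then $\psi$ expands $D'$. The discs $\varphi(D')$ and $D'$ both contain $D$, so one contains the other. If $\varphi(D')\subset D'$, then $\varphi$ maps each disc $\psi^{\circ l}(D')$ into itself, which forces $\varphi$ to be affine. So $\varphi$ expands $D'$ too. Furthermore,
$$
(\varphi\circ\psi)(D')=\big((\varphi\circ\psi)\circ\psi\big)(D).
$$
Start with a disc $D$ expanded by $f$ and $g$, and put $D^*:=(f\circ g)(D)$. By induction, at each stage the two functions expand a disc which their composition maps onto $D^*$. That disc is contained in $D^*$. So all the functions produced by the algorithm expand every disc containing $D^*$.

\emph{Step 2. Counting degrees.} Let $F:=f\circ g$. At each stage $F$ is a word in the two current functions, initially with exponents $(1,1)$. A step of the algorithm changes the exponents $(i,j)$ of $(\varphi\circ\psi,\psi)$ into the exponents $(i,i+j)$ of $(\varphi,\psi)$.

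Suppose that the smaller exponent stays bounded. It increases whenever the function with the larger exponent is the one replaced. So, from some stage on, the same function $\psi$ is always kept, and its exponent $j$ tends to $\infty$. On a disc $\Delta\supset D^*$ with $\deg(\psi,\Delta)\geq2$, we get $\deg(F,\Delta)\geq2^j$ for unbounded $j$, a contradiction.

Hence both exponents tend to $\infty$. Choose a disc $\Delta\supset D^*$ with $\deg(F,\Delta)\geq2$, and put $\Delta':=F(\Delta)$. At any stage, Step 1 shows that the successive images of $\Delta$ under the letters of the word $F$ increase, so they lie in $\Delta'$. Therefore one of the two current functions has degree at least $2$ on $\Delta'$, and on every larger disc. It follows that $\deg(F,\Delta')\geq2^{\min\{i,j\}}$ at every stage, again a contradiction.
\end{proof}

\begin{exa}\label{exa: char p}
The assumption that $k$ has characteristic $0$ cannot be dropped. Suppose for this example that $k$ has characteristic $p$. If $\Lambda\subset k$ is an additive subgroup which is finite in every disc, then
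$$
\exp_\Lambda(z):=z\prod_{0\neq\lambda\in\Lambda}(1-z/\lambda)
$$
is an additive entire function, and $\exp_\Lambda\preceq\exp_{\Lambda'}$ whenever $\Lambda\subset\Lambda'$ (see \cite[Chapter 4]{Goss}). Take $\theta\in k$ with $|\theta|>1$. Choose elements $\lambda_i$ whose absolute values tend to $\infty$ and are distinct modulo $|\theta|^{\Z}$. Put $\Lambda_i:=\F_p[\theta]\,\lambda_i$ and $\Lambda:=\bigoplus_{i\geq1}\Lambda_i$.

The functions $\exp_{\Lambda_1}$ and $\exp_{\Lambda_2}$ are transcendental right factors of $\exp_\Lambda$. They are coprime, since their only common zero is a simple zero at $0$. So Theorem \ref{thm: second} fails.

For nonconstant $c\in\F_p[\theta]$, we have $\exp_\Lambda(cz)=\phi_c(\exp_\Lambda(z))$ with $\phi_c$ entire. It is transcendental because $c^{-1}\Lambda/\Lambda$ is infinite. The functions $\phi_\theta$ and $\phi_{\theta+1}$ commute. Their multipliers $\theta$ and $\theta+1$ at $0$ are multiplicatively independent, so they have no common iterate, and Theorem \ref{thm: commuting} fails as well.
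\end{exa}

\end{document}
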